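\documentclass[11pt,leqno]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Dsa}{D(k_{X_{sa}})}
\newcommand{\Dloc}[1]{D(k_{X_{sa}};#1)}
\newcommand{\rh}{R\mathcal{H}\mathit{om}}
\newcommand{\Rh}{\mathrm{RHom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\muh}{\mu\mathit{hom}}
\newcommand{\mush}{\mu\mathrm{Sh}^c}
\newcommand{\MS}{\mathrm{SS}}
\newcommand{\ms}{\mathrm{ss}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dT}{\dot{T}^*X}
\newcommand{\iso}{\stackrel{\sim}{\to}}
\newcommand{\dt}[3]{{#1}\to{#2}\to{#3}\stackrel{+}{\to}}

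\newtheorem{teo}{Theorem}[subsection]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{df}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{es}[teo]{Example}

\title{\bf MICROLOCAL DESCENT FOR SHEAVES ON SUBANALYTIC SITES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a real analytic manifold and let $S$ be its cosphere bundle. We
prove that the derived category of sheaves on the subanalytic site of $X$,
taken modulo classical sheaves, is the category of global sections of a stack
on $S$. In this stack the morphisms between constructible sheaves are the
sections of $\muh$ over every open set, and every constructible microsheaf is
represented by a subanalytic sheaf defined on the whole of $X$. As
applications we determine all the possible micro-supports of subanalytic
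sheaves, and we disprove the conjecture of Kashiwara and Schapira on the
stability of weak $\R$-constructibility.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\textbf{Introduction}}

A classical sheaf on a manifold $X$ has a micro-support in $T^*X$, but it does
not behave as a local object there. Kashiwara and Schapira \cite{KS90}
attached to a subset $\Omega$ of $T^*X$ the quotient $D^b(X;\Omega)$ of the
derived category by the objects whose micro-support does not meet $\Omega$. If
$\Omega$ is a point, morphisms in this quotient are germs of the sheaf $\muh$.
If $\Omega$ is open, they differ in general from the sections of $\muh$, and
neither morphisms nor objects can be glued. One has to pass to the associated
stack. Its objects, the microsheaves, need not come from any sheaf on $X$.

Sheaves on the subanalytic site $X_{sa}$ were introduced for another purpose,
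namely to treat growth conditions \cite{KS01,Pr08}. The tools of microlocal
sheaf theory were then extended to them: the micro-support in \cite{KS03}, the
Fourier-Sato transform in \cite{Pr11}, specialization and microlocalization in
\cite{Pr13}. The behavior of the micro-support remained less clear than in the
classical case. In characteristic situations it is estimated under regularity
hypotheses \cite{Ma08,Sa26}, and Kashiwara and Schapira conjectured that weak
$\R$-constructibility, which is defined in terms of the micro-support, is
preserved by $\rh(G,\cdot)$ when $G$ is constructible.

Our main goal is to show that these two subjects are the same one. What a
subanalytic sheaf contains beyond its underlying classical sheaf is exactly an
ind-object of the category of constructible microsheaves. So the microlocal
categories of subanalytic sheaves form a stack from the outset, and a growth
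condition is a datum of local nature on the cosphere bundle. The structure of
the micro-support and the answer to the conjecture follow from this.

The closest earlier work is that of Kashiwara, Schapira, Ivorra and Waschkies
\cite{KSIW}. They construct a functor $\mu$ with values in ind-sheaves on
$T^*X$, which turns $\muh$ into $\rh$, and Waschkies \cite{Wa04} used it to
glue microlocal perverse sheaves as ind-sheaves on $T^*X$. The idea that
ind-objects make microlocalization local is theirs. In another direction, the
doubling construction of Guillermou \cite{Gu23} and Nadler and Shende
\cite{NaS} represents a microsheaf with Legendrian support by a classical
sheaf, at the price of a second copy of the support. Here the gluing takes
place on $X$ itself, it applies to all subanalytic sheaves, and the support is
unchanged. The new points are the descent theorem and the identification of
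the kernel and of the image of microlocalization. The tools we take from
\cite{KS90} are mainly Sato's triangle and the microlocal cut-off lemma.\\

Let us describe the two sections of the paper.

In Section 1 we define the microlocal stalks of an object $F$ of $\Dsa$ at the
points of the cosphere bundle $S$. We denote by $\ms(F)$ the closure of the
set where they do not all vanish. For a constructible sheaf this is the usual
micro-support. If $\Omega\subset S$ is open, let $\Dloc{\Omega}$ be the
quotient of $\Dsa$ by the objects with $\ms(F)\cap\Omega=\emptyset$. Let
$\rho:X\to X_{sa}$ be the natural morphism of sites. We prove the following.
\begin{itemize}
\item One has $\ms(F)=\emptyset$ if and only if $F\simeq\rho_!H$ for a
classical complex $H$ (Theorem \ref{kernel}).
\item The categories $\Dloc{\Omega}$ form a stack on $S$ (Theorem
\ref{descent}). For $G$ constructible with compact support and for every open
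set $\Omega$ (Theorem \ref{hom}),
$$\Rh_{\Dloc{\Omega}}(G,F)\simeq\RG(\Omega;\muh(G,F)).$$
\item The constructible microsheaves form a full substack. If $\M$ is the
category of those with compact support, then (Theorem \ref{micro})
$$\Dsa/\rho_!D(k_X)\simeq\ind(\M).$$
\end{itemize}

In Section 2 we give applications. The set $\ms(F)$ is not the micro-support
$\MS(F)$ of \cite{KS03}. We show that for bounded $F$ they are related by
$$\MS(F)=\MS(\rho^{-1}F)\cup\widehat{\ms(F)},$$
where $\widehat Z$ denotes the closed cone over $Z\subset S$. The second term
can be the cone over any closed set, so there is no involutivity theorem. We
then disprove the conjecture of Kashiwara and Schapira in every dimension
$n\geq2$, and we prove constructibility under a stronger hypothesis. Next we
show that growth conditions, such as temperedness, can be imposed in an
arbitrary closed set of codirections. We end with a result on classical
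sheaves: for a closed set $Z\subset S$, the morphisms in the localized
category differ from the sections of $\muh$ by the cohomology of a classical
sheaf, built from one with micro-support in $\widehat Z$.

\section{Microlocal descent on subanalytic sites}

Throughout the paper $k$ is a field and $X$ is a real analytic manifold of
dimension $n\geq1$, countable at infinity. Our notations for sheaves are those
of \cite{KS90}. In particular $D'=\rh(\cdot,k_X)$.

Since we glue objects, derived categories are regarded as $k$-linear stable
$\infty$-categories, and a stack is a sheaf of $\infty$-categories. Complexes
are unbounded unless otherwise stated, and limits are homotopy limits. We
refer to \cite{Lu09} for this language, to \cite{Vo} for the six operations
and to \cite{RS18} for the micro-support of unbounded classical complexes.

\subsection{Review on subanalytic sheaves}

Let $\mathrm{Op}^c(X_{sa})$ be the set of relatively compact subanalytic open
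subsets of $X$. We shall use the following facts, proved in \cite{KS01,Pr08}.
\begin{itemize}
\item The functor $\rho^{-1}$ is exact. It has an exact and fully faithful
left adjoint $\rho_!$. If $V$ is open, then
$\rho_!k_V\simeq\varinjlim\rho_*k_{V'}$, where
$V'\in\mathrm{Op}^c(X_{sa})$ and $V'\subset\subset V$.
\item The functor $R\rho_*$ is fully faithful and commutes with $\rh$. On
$\R$-constructible sheaves it is concentrated in degree zero and commutes with
$\otimes$.
\item Every sheaf on $X_{sa}$ is a filtrant inductive limit of sheaves
$\rho_*F_i$, with $F_i$ $\R$-constructible with compact support.
\item For $U\in\mathrm{Op}^c(X_{sa})$ the functors $H^j(U;\cdot)$ commute with
filtrant inductive limits of sheaves on $X_{sa}$.
\end{itemize}

We denote by $\C$ the category of bounded $\R$-constructible complexes with
compact support on $X$. We identify it with its image in $\Dsa$ by $R\rho_*$.

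\begin{prop}\label{ind}
The inclusion of $\C$ extends to an equivalence $\ind(\C)\simeq\Dsa$.
\end{prop}
\begin{proof}
Let $U\in\mathrm{Op}^c(X_{sa})$. By the facts above, $H^j(U;\cdot)$ vanishes
on all sheaves on $X_{sa}$ for $j>n$. Hence $\RG(U;\cdot)$ commutes with direct
sums of unbounded complexes, that is, $k_U$ is compact. The objects $k_U$
generate $\Dsa$. By the triangulation theorem, every object of $\C$ is
obtained from them by finitely many shifts and cones. So $\C$ is a full stable
subcategory made of compact objects, and it generates.
\end{proof}

Thus every $F\in\Dsa$ is a filtrant inductive limit of objects $F_i$ of $\C$,
and $\rho^{-1}F$ is the limit of the same system in $D(k_X)$. Moreover, every
exact $k$-linear functor $\C^{op}\to D(k)$ is of the form $\Rh(\cdot,F)$ for a
unique $F\in\Dsa$. We shall construct subanalytic sheaves in this way.

\subsection{Review on the micro-support and on $\muh$}

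Let $\pi:T^*X\to X$ be the cotangent bundle and $\dT$ the complement of the
zero section. Set $S=\dT/\R^+$, and denote the projections by
$$q:\dT\to S,\qquad \tau:S\to X.$$
If $Z\subset S$ is closed, $\widehat Z$ is the closure of $q^{-1}(Z)$ in
$T^*X$. For $G\in\C$ we set $\ms(G)=q(\MS(G)\cap\dT)$, a compact subset of
$S$. A morphism of $\C$ is an \emph{isomorphism at} $p\in S$ if its cone $N$
satisfies $p\notin\ms(N)$.

For $G,F\in\C$ the complex $\muh(G,F)$ is conic. We restrict it to $\dT$ and
regard it as an object of $D(k_S)$. By Corollary 5.4.10 and Proposition 4.4.2
of \cite{KS90} we have
\begin{equation}\label{supp}
\supp\,\muh(G,F)\subset\ms(G)\cap\ms(F)
\end{equation}
and Sato's triangle, which is functorial in $G$ and $F$:
\begin{equation}\label{sato0}
\dt{D'G\otimes F}{\rh(G,F)}{R\tau_*\muh(G,F)}.
\end{equation}
We also need two properties of bounded classical complexes (Proposition 5.4.14
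and Corollary 5.4.19 of \cite{KS90}). Here $a$ is the antipodal map.
\begin{itemize}
\item[(A)] If $\MS(H_1)\cap\MS(H_2)^a$ lies in the zero section, then
$\MS(H_1\otimes H_2)\subset\MS(H_1)+\MS(H_2)$. Moreover
$\MS(D'H_1)\subset\MS(H_1)^a$.
\item[(B)] Let $H$ have compact support in $\R^n$, and let $\xi_0$ be a
covector with $(x;\xi_0)\notin\MS(H)$ for all $x$. Then $\RG(\R^n;H)=0$.
\end{itemize}

The next lemma is a variant of the microlocal cut-off lemma of \cite{KS90}.

\begin{lem}\label{cut}
Let $G\in\C$ and $p\in S$. Let $W$ be a neighborhood of $p$ and $V$ a
neighborhood of $\tau(p)$. There is a morphism $G'\to G$ in $\C$ which is an
isomorphism at $p$ and such that
$$\ms(G')\subset W,\qquad\supp(G')\subset V,\qquad\RG(X;D'G')=0.$$
\end{lem}
\begin{proof}
Take an analytic chart in which $p=q(0;\xi_0)$, with $|\xi_0|=1$. Shrinking
$V$, we find a closed convex proper polyhedral cone $\Gamma$ with
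$\xi_0\in\mathrm{Int}\,\Gamma$ and $q(V\times(\Gamma\setminus\{0\}))\subset
W$. Set
$$\gamma=\{v\in\R^n;\ \langle v,\xi\rangle\leq0\text{ for all }\xi\in\Gamma\}.$$
There is $c>0$ with $\langle v,\xi_0\rangle\leq-c|v|$ on $\gamma$. Let $B$ be
the open ball with center $0$ and small radius $r$, and regard $G_B$ as a
complex on $\R^n$. With $p_1,p_2$ the projections of $\R^n\times\R^n$, set
$$G_1=Rp_{1*}\big((p_2^{-1}G_B)_{\{(x,y);\ y-x\in\gamma\}}\big).$$
This complex is $\R$-constructible, since $p_1$ is proper on the support of
the complex to which it is applied. Its support lies in $\overline B-\gamma$.
By Propositions 3.5.4 and 5.2.3 of \cite{KS90} we have
$\MS(G_1)\subset\R^n\times\Gamma$, and there is a morphism $G_1\to G_B$ which
is an isomorphism on $\R^n\times\mathrm{Int}\,\Gamma$.

Let $P=\{x;\ \langle x,\xi_0\rangle<r\}$ and $G'=(G_1)_P$. Since
$\MS(k_P)\subset\R^n\times\R_{\geq0}\xi_0$, property (A) gives
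$\MS(G')\subset\R^n\times\Gamma$. If $b\in\overline B$, $v\in\gamma$ and
$b-v\in\overline P$, then $|v|\leq2r/c$. So for small $r$ the support of $G'$
is a compact subset of $V$. Then $G'\in\C$ and $\ms(G')\subset W$. Each of the
morphisms $G'\to G_1\to G_B$ and $G_B\to G$ is an isomorphism at $p$.

Finally $\MS(D'G')\subset\R^n\times(-\Gamma)$ and $\xi_0\notin-\Gamma$. Hence
$\RG(X;D'G')=0$ by (B).
\end{proof}

\subsection{Microlocal stalks}

We extend $\muh$ to a functor $\C^{op}\times\Dsa\to D(k_S)$ which commutes
with inductive limits in the second variable. Thus
$$\muh(G,\varinjlim F_i)=\varinjlim\muh(G,F_i),\qquad F_i\in\C.$$
It is exact in both variables. By \eqref{supp}, the support of $\muh(G,F)$ is
contained in the compact set $\ms(G)$.

The functor $G\otimes\cdot$ preserves $\C$, so its right adjoint
$\rh(G,\cdot)$ commutes with inductive limits in $\Dsa$. Cohomology with
compact support commutes with inductive limits on $X$ and on $S$. Passing to
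the limit in \eqref{sato0} we obtain, for $G\in\C$ and $F\in\Dsa$, functorial
triangles
\begin{gather}
\dt{D'G\otimes\rho^{-1}F}{\rho^{-1}\rh(G,F)}{R\tau_*\muh(G,F)},\label{sato1}\\
\dt{\RG(X;D'G\otimes\rho^{-1}F)}{\Rh(G,F)}{\RG(S;\muh(G,F))}.\label{sato2}
\end{gather}

\begin{df}
Let $F\in\Dsa$ and $p\in S$.

(i) The complexes $\muh(G,F)_p$, $G\in\C$, are the microlocal stalks of $F$ at
$p$.

(ii) We denote by $\sigma(F)$ the set of points at which $F$ has a nonzero
microlocal stalk, and by $\ms(F)$ the closure of $\sigma(F)$.

(iii) A morphism of $\Dsa$ is an isomorphism at $p$ if it induces isomorphisms
on the microlocal stalks at $p$.
\end{df}

Corollary \ref{agree} below shows that on $\C$ this agrees with the previous
terminology. The triangle \eqref{sato2} gives at once the following criterion.

\begin{lem}\label{conservative}
A morphism $u$ of $\Dsa$ is an isomorphism if and only if $\rho^{-1}u$ is an
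isomorphism and $u$ is an isomorphism at every point of $S$.
\end{lem}

Let $\C_p\subset\C$ consist of the objects $N$ with $p\notin\ms(N)$. For
$G\in\C$ let $I_p(G)$ be the category of the morphisms $G'\to G$ of $\C$ whose
cone is in $\C_p$. It is cofiltrant, and for $F\in\C$ one has (see
\cite{NiS18}, Theorem I.3.3)
\begin{equation}\label{quotient}
\Rh_{\C/\C_p}(G,F)\simeq\varinjlim_{G'\in I_p(G)}\Rh(G',F).
\end{equation}
Part (ii) of the next proposition extends Theorem 6.1.2 of \cite{KS90}.

\begin{prop}\label{stalk}
Let $G\in\C$, $F\in\Dsa$ and $p\in S$.

(i) For $H\in D(k_S)$, taking the stalk at $p$ gives an isomorphism
$$\varinjlim_{G'\in I_p(G)}\RG(S;H\otimes\muh(G',F))\iso H_p\otimes\muh(G,F)_p.$$

(ii) The second arrow of \eqref{sato2}, followed by (i) for $H=k_S$, gives an
isomorphism
$$\varinjlim_{G'\in I_p(G)}\Rh(G',F)\iso\muh(G,F)_p.$$
\end{prop}
\begin{proof}
By Lemma \ref{cut}, each object of $I_p(G)$ receives a morphism from another
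one, $G'$, such that $\ms(G')$ and $\supp(G')$ lie in given neighborhoods of
$p$ and $\tau(p)$, and $\RG(X;D'G')=0$.

(i) Let $A=\varinjlim\muh(G',F)$. At $p$ all the transition morphisms are
isomorphisms, so $A_p\simeq\muh(G,F)_p$. By the remark above, the other stalks
of $A$ vanish. We have the chain of isomorphisms
\begin{eqnarray*}
\varinjlim\RG(S;H\otimes\muh(G',F))&\simeq&\varinjlim\RG_c(S;H\otimes\muh(G',F))\\
&\simeq&\RG_c(S;H\otimes A)\\
&\simeq&H_p\otimes A_p,
\end{eqnarray*}
where the first one holds because $\ms(G')$ is compact.

(ii) Let $E=\varinjlim D'G'$, computed in $D(k_X)$. By the same remark, $E$ is
supported at the point $\tau(p)$, and
$\RG_c(X;E)\simeq\varinjlim\RG(X;D'G')=0$. Hence $E=0$, and
$$\varinjlim\RG(X;D'G'\otimes\rho^{-1}F)\simeq\RG_c(X;E\otimes\rho^{-1}F)=0.$$
The result follows from \eqref{sato2} and (i).
\end{proof}

\begin{cor}\label{agree}
For $G\in\C$ one has $\sigma(G)=q(\MS(G)\cap\dT)$.
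\end{cor}
\begin{proof}
One inclusion is \eqref{supp}. Suppose that $\muh(G,G)_p=0$. Applying
Proposition \ref{stalk} (ii) to $\id_G$ we find a zero morphism $G'\to G$
whose cone is in $\C_p$. Since $G$ is a direct summand of this cone,
$G\in\C_p$.
\end{proof}

\subsection{The cut-off functors}

We now multiply a subanalytic sheaf on $X$ by an arbitrary classical sheaf on
$S$.

\begin{df}
Let $H\in D(k_S)$ and $F\in\Dsa$. We denote by $H\star F$ the object of $\Dsa$
defined by
$$\Rh(G,H\star F)=\RG(S;H\otimes\muh(G,F)),\qquad G\in\C.$$
We denote by $\eta:F\to k_S\star F$ the morphism given by the second arrow of
\eqref{sato2}.
\end{df}

This object exists by Proposition \ref{ind}. The functor $\star$ is exact and
commutes with inductive limits in each variable.

\begin{prop}\label{star}
Let $H\in D(k_S)$ and $F\in\Dsa$.
\begin{itemize}
\item[(i)] For $G\in\C$ and $p\in S$ there is an isomorphism, functorial in
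$H$ and $F$,
$$\muh(G,H\star F)_p\simeq H_p\otimes\muh(G,F)_p.$$
\item[(ii)] The morphism $\eta$ is an isomorphism at every point of $S$.
\item[(iii)] One has $\rho^{-1}(H\star F)=0$.
\item[(iv)] There is an integer $N$, depending only on $n$, such that
$H\star F$ lies in degrees $[-N,N]$ whenever $H$ and $F$ are sheaves. In
particular $\star$ preserves boundedness.
\end{itemize}
\end{prop}
\begin{proof}
(i) We have the chain of isomorphisms
\begin{eqnarray*}
\muh(G,H\star F)_p&\simeq&\varinjlim_{G'\in I_p(G)}\Rh(G',H\star F)\\
&\simeq&\varinjlim_{G'\in I_p(G)}\RG(S;H\otimes\muh(G',F))\\
&\simeq&H_p\otimes\muh(G,F)_p.
\end{eqnarray*}
The first one is Proposition \ref{stalk} (ii) for $H\star F$, and the last one
is Proposition \ref{stalk} (i).

(ii) Through the isomorphisms above, the morphism induced by $\eta$ on a
microlocal stalk becomes the isomorphism of Proposition \ref{stalk} (ii) for
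$F$.

(iii) Let $B_r$ be the open ball of radius $r$ in a chart centered at $x$.
Then
$$(\rho^{-1}(H\star F))_x\simeq\varinjlim_{r\to0}\Rh(k_{B_r},H\star F)
\simeq\RG_c\big(S;H\otimes\varinjlim_{r\to0}\muh(k_{B_r},F)\big).$$
A point of $S$ belongs to $\ms(k_{B_r})$ for at most one value of $r$. Hence
all the stalks of the last inductive limit vanish.

(iv) Let $U\in\mathrm{Op}^c(X_{sa})$. On classical sheaves, $\muh(k_U,\cdot)$
is a composition of functors whose cohomological amplitudes are bounded in
terms of $n$. Since $F$ is a filtrant inductive limit of $\R$-constructible
sheaves, the same bound holds for $\muh(k_U,F)$. The functor $\RG_c(S;\cdot)$
has cohomological dimension $2n-1$. So $\RG(U;H\star F)$ lies in a range of
degrees depending only on $n$, and the same is true of $H\star F$.
\end{proof}

We can now identify the objects which are microlocally zero.

\begin{teo}\label{kernel}
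Let $F\in\Dsa$.

(i) One has $\ms(F)=\emptyset$ if and only if $\rho_!\rho^{-1}F\iso F$.

(ii) There is a functorial triangle $\dt{\rho_!\rho^{-1}F}{F}{k_S\star F}$.
\end{teo}
\begin{proof}
(i) Let $V$ be an open ball in a chart. Then $\rho_!k_V\simeq\varinjlim
k_{V'}$, where $V'$ runs through the smaller concentric balls. A point of $S$
belongs to $\ms(k_{V'})$ for at most one $V'$, so
$\sigma(\rho_!k_V)=\emptyset$. The objects $k_V$ generate $D(k_X)$ under shifts
and inductive limits. These operations commute with $\rho_!$ and with
microlocal stalks. Hence $\ms(\rho_!H)=\emptyset$ for all $H\in D(k_X)$.

Conversely, let $\ms(F)=\emptyset$. The morphism $\rho_!\rho^{-1}F\to F$ becomes
an isomorphism after applying $\rho^{-1}$, and the microlocal stalks of both
terms vanish. It is an isomorphism by Lemma \ref{conservative}.

(ii) Let $F'$ be the fiber of $\eta$. By Proposition \ref{star} we have
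$\ms(F')=\emptyset$ and $\rho^{-1}F'\iso\rho^{-1}F$. By (i),
$F'\simeq\rho_!\rho^{-1}F$.
\end{proof}

Let $Z\subset S$ be closed. By Proposition \ref{star}, the morphism $F\to
k_Z\star F$ is an isomorphism at the points of $Z$, and
$\sigma(k_Z\star F)\subset Z$. Therefore
\begin{equation}\label{cutZ}
\muh(G,k_Z\star F)\simeq\muh(G,F)_Z,\qquad G\in\C.
\end{equation}
No convexity or regularity is required of $Z$.

\subsection{The descent theorem}

\begin{df}
Let $\Omega$ be an open subset of $S$.

(i) We denote by $\NN_\Omega$ the full subcategory of $\Dsa$ of the objects
with $\ms(F)\cap\Omega=\emptyset$, and we set
$\Dloc{\Omega}=\Dsa/\NN_\Omega$.

(ii) We denote by $\K$ the full subcategory of $\Dsa$ of the objects with
$\rho^{-1}F=0$, and by $\K_\Omega$ the full subcategory of $\K$ of the objects
with $\sigma(F)\subset\Omega$.
\end{df}

Since $\Omega$ is open, $F\in\NN_\Omega$ if and only if
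$\sigma(F)\cap\Omega=\emptyset$. By Lemma \ref{conservative}, a morphism of
$\K$ which is an isomorphism at every point is an isomorphism. In particular
$\eta$ is an isomorphism on $\K$. So for $F\in\K$ the morphism $k_\Omega\to
k_S$ defines a morphism
$$\varepsilon:k_\Omega\star F\to F,$$
functorial in $\Omega$ and $F$. Its source is in $\K_\Omega$ and its cone is in
$\K\cap\NN_\Omega$.

\begin{lem}\label{orth}
(i) If $A\in\K_\Omega$ and $B\in\K\cap\NN_\Omega$, then $\Rh(A,B)=0$.

(ii) The functor $k_\Omega\star\cdot:\K\to\K_\Omega$ is right adjoint to the
inclusion.

(iii) The functor $k_\Omega\star\cdot$ induces an equivalence
$\Dloc{\Omega}\simeq\K_\Omega$.
\end{lem}
\begin{proof}
By Proposition \ref{star}, the functor $k_\Omega\star\cdot$ vanishes on
$\NN_\Omega$, and $\varepsilon$ is an isomorphism on $\K_\Omega$.

(i) Let $u:A\to B[j]$. Then $u\circ\varepsilon$ factors through
$k_\Omega\star B[j]=0$. Hence $u=0$.

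(ii) Apply (i) to the cone of $\varepsilon$.

(iii) For $F\in\Dsa$ consider the functorial morphisms
$k_\Omega\star F\to k_S\star F\gets F$. Their cones are in $\NN_\Omega$, and
they are isomorphisms if $F\in\K_\Omega$. Hence the functor
$\K_\Omega\to\Dloc{\Omega}$ is inverse to $k_\Omega\star\cdot$.
\end{proof}

\begin{teo}\label{descent}
The presheaf of categories $\Omega\mapsto\Dloc{\Omega}$ is a stack on $S$. Its
category of global sections is $\Dsa/\rho_!D(k_X)\simeq\K$.
\end{teo}
\begin{proof}
The second assertion follows from Theorem \ref{kernel} and Lemma \ref{orth}.
We prove the first one in three steps.

(i) By Lemma \ref{orth}, our presheaf is equivalent to
$\Omega\mapsto\K_\Omega$, where the restriction functors are the right
adjoints of the inclusions. Indeed, both presheaves are obtained from the
constant presheaf $\K$ by inverting, over $\Omega$, the morphisms which are
isomorphisms at the points of $\Omega$.

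Let $\RR$ be a covering sieve of $\Omega$, that is, a set of open subsets with
union $\Omega$ which is stable by taking open subsets. We order it by
inclusion. A limit of categories is a category of cartesian sections
(\cite{Lu09}, Corollary 3.3.3.2). So $\varprojlim_{W\in\RR}\K_W$ is the
category $\mathcal L$ of the functors $A:\RR\to\K$ such that
\begin{equation}\label{datum}
\begin{cases}
\text{$A(W)\in\K_W$ for each $W\in\RR$,}\\
\text{for $W'\subset W$, $A(W')\to A(W)$ is an isomorphism at each point of $W'$.}
\end{cases}
\end{equation}
We must show that the functor
$$\Phi:\K_\Omega\to\mathcal L,\qquad\Phi(F)(W)=k_W\star F$$
is an equivalence. Set $\Psi(A)=\varinjlim_{W\in\RR}A(W)$. Since $\rho^{-1}$
and the microlocal stalks commute with inductive limits,
$\Psi(A)\in\K_\Omega$.

(ii) Let $A\in\mathcal L$ and $p\in W_0\in\RR$. We claim that
$A(W_0)\to\Psi(A)$ is an isomorphism at $p$. Fix $G\in\C$ and set
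$$a(W)=\muh(G,A(W))_p,\qquad\RR_p=\{W\in\RR;\ p\in W\}.$$
If $W\notin\RR_p$, then $a(W)=0$ and $W$ contains no element of $\RR_p$. Hence
$a$ is the left Kan extension of its restriction to $\RR_p$, and
$$\muh(G,\Psi(A))_p\simeq\varinjlim_{W\in\RR}a(W)\simeq\varinjlim_{W\in\RR_p}a(W).$$
By \eqref{datum}, all the morphisms of the last diagram are isomorphisms. The
ordered set $\RR_p$ is nonempty and stable by finite intersections, so its
nerve is contractible. The limit is therefore $a(W_0)$, as claimed.

(iii) Let $F\in\K_\Omega$. By (ii), the morphism $\Psi\Phi(F)\to F$ induced by
$\varepsilon$ is an isomorphism at each point of $\Omega$. Both objects are in
$\K_\Omega$, so it is an isomorphism. Now let $A\in\mathcal L$. We have
morphisms in $\K_W$, functorial in $W$ and $A$,
$$A(W)\gets k_W\star A(W)\to k_W\star\Psi(A).$$
The first one is an isomorphism because $A(W)\in\K_W$, and the second one by
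(ii). Hence $\Phi\Psi\simeq\id$.
\end{proof}

\begin{teo}\label{hom}
Let $\Omega\subset S$ be open, $G\in\C$ and $F\in\Dsa$. There is an isomorphism
$$\Rh_{\Dloc{\Omega}}(G,F)\simeq\RG(\Omega;\muh(G,F)).$$
It is functorial in $\Omega$, $G$ and $F$, and compatible with the natural
morphisms from $\Rh(G,F)$ to both sides.
\end{teo}
\begin{proof}
For $W$ open and $Z$ closed in $S$ set $h(W,Z)=\Rh(k_W\star G,k_Z\star F)$. By
Lemma \ref{orth} the left hand side is $h(\Omega,S)$. We note three
isomorphisms.

(a) If $W\subset Z$, then $h(W,S)\iso h(W,Z)$. This is Lemma \ref{orth} (i),
since $k_{S\setminus Z}\star F\in\NN_W$.

(b) If $Z\subset W$, then $h(S,Z)\iso h(W,Z)$. This is again Lemma \ref{orth}
(i), since $k_{S\setminus W}\star G\in\K_{S\setminus Z}$ and $k_Z\star
F\in\NN_{S\setminus Z}$.

(c) One has $h(S,Z)\iso\Rh(G,k_Z\star F)=\RG(Z;\muh(G,F))$. This follows from
Theorem \ref{kernel} (ii), since $\Rh(\rho_!\rho^{-1}G,\cdot)$ vanishes on
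$\K$ by adjunction.

Let $W$ run through the relatively compact open subsets of $\Omega$, and $Z$
through the compact subsets of $\Omega$. We have the chain of isomorphisms
\begin{eqnarray*}
h(\Omega,S)&\simeq&\varprojlim_Wh(W,S)\\
&\simeq&\varprojlim_W\varprojlim_Zh(W,Z)\\
&\simeq&\varprojlim_Zh(\Omega,Z)\\
&\simeq&\varprojlim_Z\RG(Z;\muh(G,F))\\
&\simeq&\RG(\Omega;\muh(G,F)).
\end{eqnarray*}
The first and the third hold because $k_\Omega\star G\simeq\varinjlim
k_W\star G$. The second comes from (a), and the fourth from (b) and (c). The
composite is induced by the morphisms $h(\Omega,S)\to h(\Omega,Z)\gets h(S,Z)$,
which gives the functoriality and the compatibility.
\end{proof}

\subsection{Constructible microsheaves}

The stack $\mush$ of \emph{constructible microsheaves} on $S$ is the stack
associated with the presheaf $\Omega\mapsto\C/(\C\cap\NN_\Omega)$ (compare
\cite{Gu23,NaS}). One obtains the same stack without the condition of compact
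support. We denote by $\M$ the category of global sections of $\mush$ with
compact support.

By Theorem \ref{descent}, the inclusion of $\C$ in $\Dsa$ induces a morphism
of stacks
\begin{equation}\label{embedding}
\mush\to\Dloc{\cdot}.
\end{equation}

\begin{teo}\label{micro}
(i) The morphism \eqref{embedding} is fully faithful. Its image consists of
the objects which are locally isomorphic to objects of $\C$. In particular,
every constructible microsheaf on an open set $\Omega\subset S$ is represented
by a unique $F\in\Dsa$ with $\rho^{-1}F=0$ and $\sigma(F)\subset\Omega$.

(ii) The objects of $\M$ are represented by bounded complexes, and
\eqref{embedding} induces an equivalence
$$\ind(\M)\simeq\Dsa/\rho_!D(k_X).$$
\end{teo}
\begin{proof}
(i) Full faithfulness is a local property, so it is enough to compare the
sheaves of morphisms between two objects $G,F$ of $\C$. In $\mush$ the stalk
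of this sheaf at $p$ is $\Rh_{\C/\C_p}(G,F)$. In $\Dloc{\cdot}$ it is
$\muh(G,F)_p$, by Theorem \ref{hom}. By \eqref{quotient} and the last
assertion of Theorem \ref{hom}, the morphism between them is the isomorphism of
Proposition \ref{stalk} (ii).

An object which is locally in the image of a fully faithful morphism of stacks
is in the image. The last assertion follows from Lemma \ref{orth} (iii).

(ii) We regard $\M$ as a full stable subcategory of $\K$. Let $A\in\M$. For
$F\in\K$, the complex $\Rh(A,F)$ is the complex of global sections of the
sheaf of morphisms from $A$ to $F$. This sheaf is supported in the compact set
$\ms(A)$. Locally it is $\muh(G,F)$, with $G\in\C$ independent of $F$, so it
commutes with direct sums in $F$. Hence $A$ is a compact object of $\K$.

The category $\M$ contains the objects $k_S\star G$, $G\in\C$. They generate
$\K$, because $\Rh(k_S\star G,F)\simeq\Rh(G,F)$ for $F\in\K$. Therefore
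$\ind(\M)\simeq\K$. Moreover, every compact object of $\K$ is a direct summand
of an object obtained from these generators by finitely many shifts and cones.
It is bounded by Proposition \ref{star} (iv).
\end{proof}

\begin{oss}
Let $k=\mathbb Z/2$ and let $\Lambda\subset S$ be a compact analytic
Legendrian submanifold with zero Maslov class. It carries a microsheaf of rank
one \cite{Gu23}. By Theorem \ref{micro}, this microsheaf is a bounded complex
$F$ on $X_{sa}$ with $\ms(F)=\Lambda$. Such a representation is in general
impossible with classical constructible sheaves, as the stabilized Legendrian
knots show \cite{STZ17}.
\end{oss}

\section{Applications}

We apply the preceding results to the micro-support of \cite{KS03}, to growth
conditions and to the microlocal categories of classical sheaves.

\subsection{The micro-support of a subanalytic sheaf}

Let $U\subset T^*X$ be open and conic. We call $G\in\C$ a \emph{test object}
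for $U$ if $\supp(G)\subset\pi(U)$ and $\MS(G)\subset U\cup T^*_XX$.

\begin{df}
Let $F\in\Dsa$. The micro-support $\MS(F)$ is the complement of the union of
the open conic sets $U$ such that $\Rh(G,F)=0$ for all test objects $G$ for
$U$.
\end{df}

For bounded $F$ this is the micro-support of Kashiwara and Schapira
(\cite{KS03}, condition (5a) of Lemma 4.1).

\begin{teo}\label{SS}
For every $F\in\Dsa$ one has
$$\MS(\rho^{-1}F)\cup\widehat{\ms(F)}\subset\MS(F).$$
If $F$ is bounded, equality holds.
\end{teo}
\begin{proof}
Set $H=\rho^{-1}F$.

(i) Let $U$ be an open conic set such that $\Rh(G,F)=0$ for all its test
objects. By Lemma \ref{cut} and Proposition \ref{stalk} (ii), the microlocal
stalks of $F$ vanish on $q(U\cap\dT)$. Since $U$ is open, it does not meet
$\widehat{\ms(F)}$. Then $\muh(G,F)=0$ for every test object $G$, and
\eqref{sato2} gives
\begin{equation}\label{test}
\RG(X;D'G\otimes H)=0.
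\end{equation}

Let $(x_0;\xi_0)\in U$. If $\xi_0=0$, then $D'k_{\{x\}}$ is a test object for
$x$ near $x_0$. So $H$ vanishes near $x_0$. If $\xi_0\neq0$, take a chart $V$
around $x_0$ and cones $\Gamma,\gamma$ as in the proof of Lemma \ref{cut},
with $V\times(\Gamma\setminus\{0\})\subset U$. For $\delta>0$ small and $x$
near $x_0$, the set
$$L_x=(x+\gamma)\cap\{y;\ \langle y-x_0,\xi_0\rangle>-\delta\}$$
is relatively compact in $V$. By (A) we have $\MS(k_{L_x})\subset
V\times(-\Gamma)$. Hence $D'k_{L_x}$ is a test object, and \eqref{test} gives
$\RG(X;H_{L_x})=0$ for all $x$ near $x_0$. This is condition (3) of
Proposition 5.1.1 of \cite{KS90} (see \cite{RS18} for unbounded $H$). So
$(x_0;\xi_0)\notin\MS(H)$.

(ii) Let $F$ be bounded and let
$(x_0;\xi_0)\notin\MS(H)\cup\widehat{\ms(F)}$. Choose a neighborhood $U$ of
this point which meets neither set, of the following form. If $\xi_0=0$ take
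$U=\pi^{-1}(V)$. Otherwise take $U=V\times\Gamma_0$ in a chart, where
$\Gamma_0$ is an open convex cone. Let $G$ be a test object for $U$. Then
$\muh(G,F)=0$, and by \eqref{sato2} it remains to prove \eqref{test}.

If $\xi_0=0$, then $H$ vanishes on $V$ and we are done. Otherwise (A) gives
$$\MS(D'G\otimes H)\subset\MS(G)^a+\MS(H).$$
Suppose that $(x;\xi_0)$ belongs to the right hand side. Then $x\in V$, and
$(x;\xi_0+\xi)\in\MS(H)$ for some $\xi\in\Gamma_0\cup\{0\}$. This is
impossible, since $\xi_0+\xi\in\Gamma_0$. So \eqref{test} follows from (B).
\end{proof}

\begin{cor}\label{all}
The micro-supports of the objects of $D^b(k_{X_{sa}})$ are exactly the sets
$\MS(H)\cup\widehat Z$, where $H\in D^b(k_X)$ and $Z$ is any closed subset of
$S$. In particular, if $n\geq2$ they need not be involutive.
\end{cor}
\begin{proof}
By Theorem \ref{SS} every micro-support has this form. Given $H$ and $Z$, set
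$$F=\rho_!H\oplus\bigoplus_{p\in Z}k_{\{p\}}\star k_{\{\tau(p)\}}.$$
By Corollary \ref{agree} we have $\sigma(k_{\{x\}})=\tau^{-1}(x)$. Proposition
\ref{star} and Theorem \ref{kernel} then show that $F$ is bounded, that
$\rho^{-1}F\simeq H$ and that $\sigma(F)=Z$. Hence
$\MS(F)=\MS(H)\cup\widehat Z$. If $H=0$ and $Z$ is a point, this is a
half-line.
\end{proof}

\subsection{Weakly $\R$-constructible subanalytic sheaves}

Following \cite{KS03}, an object of $D^b(k_{X_{sa}})$ is \emph{weakly
$\R$-constructible} if its micro-support is contained in a conic subanalytic
isotropic set. For classical sheaves this is equivalent to the usual
definition by stratifications (\cite{KS90}, Theorem 8.4.2).

Kashiwara and Schapira conjectured that this property is preserved by
$\rh(G,\cdot)$ when $G$ is constructible (\cite{KS03}, \S4; Conjecture 4.7 in
the arXiv version). They noted that this would imply the constructibility of
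the tempered solutions of holonomic $\mathcal D$-modules, which has since been
obtained by other methods (see \cite{Mo13}). The conjecture itself is false.

\begin{teo}\label{counter}
Let $n\geq2$ and let $V$ be a relatively compact open ball in a chart of $X$.
For every closed subset $Y$ of $\partial V$ there is $F\in D^b(k_{X_{sa}})$
such that
$$\MS(F)=\MS(k_V),\qquad\rho^{-1}F\simeq k_V,\qquad
\rho^{-1}\rh(k_V,F)\simeq k_{\overline V}\oplus k_Y.$$
If $Y$ is a Cantor set, then $\MS(F)$ is subanalytic and Lagrangian, but
neither $\rh(k_V,F)$ nor $\rho^{-1}\rh(k_V,F)$ is weakly $\R$-constructible.
\end{teo}
\begin{proof}
The projection $\tau$ is a homeomorphism from $\Lambda=\ms(k_V)$ onto
$\partial V$. We have $D'k_V\simeq\rh(k_V,k_V)\simeq k_{\overline V}$, so
\eqref{sato0} gives $\muh(k_V,k_V)\simeq k_\Lambda$. Set
$$Z=\Lambda\cap\tau^{-1}(Y),\qquad F_0=k_Z\star k_V,\qquad F=k_V\oplus F_0.$$
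By Proposition \ref{star}, the object $F_0$ is bounded, $\rho^{-1}F_0=0$ and
$\ms(F_0)=Z$. By Theorem \ref{SS} we get $\MS(F_0)=\widehat Z\subset\MS(k_V)$.
Finally
$$\rho^{-1}\rh(k_V,F_0)\simeq R\tau_*\muh(k_V,F_0)\simeq R\tau_*k_Z\simeq k_Y,$$
where we used first \eqref{sato1} and then \eqref{cutZ}.

If $Y$ is a Cantor set, $k_Y$ is not locally constant on the strata of any
subanalytic stratification. So $\MS(k_Y)$ is contained in no conic subanalytic
isotropic set. By Theorem \ref{SS} it is contained in $\MS(\rh(k_V,F))$.
\end{proof}

\begin{oss}
The object $F_0$ is a sheaf, and it has an elementary description. Consider
$F_1=k_V\otimes\rho_!k_Y\simeq\varinjlim k_{V\setminus V'}$, where $V'$ is
subanalytic and open, and $V'\subset\subset X\setminus Y$. Then
$\rho^{-1}F_1=0$, and the microlocal stalks of $F_1$ vanish over $X\setminus
Y$. The morphism $k_V\to F_1$ is an isomorphism at each point over $Y$. Hence
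$F_1\simeq k_Z\star F_1\simeq F_0$.
\end{oss}

Constructibility is recovered if one replaces the condition on the
micro-support by a condition on the microsheaf. For criteria based on
regularity, see \cite{IS26}.

\begin{prop}
Let $F\in D^b(k_{X_{sa}})$. Suppose that $\rho^{-1}F$ is $\R$-constructible
and that the image of $F$ in $\Dloc{S}$ is a constructible microsheaf. Then $F$
is weakly $\R$-constructible, and $\rho^{-1}\rh(G,F)$ is $\R$-constructible
for every $\R$-constructible complex $G$.
\end{prop}
\begin{proof}
Locally on $S$, the object $F$ is isomorphic to some $G_0\in\C$. Then $\ms(F)$
coincides locally with $\ms(G_0)$, and the first assertion follows from
Theorem \ref{SS}.

The second assertion is local on $X$, so we may take $G\in\C$. Locally on $S$
we have $\muh(G,F)\simeq\muh(G,G_0)$, which is $\R$-constructible (\cite{KS90},
\S8.4). Since $\tau$ is proper, we conclude by \eqref{sato1}.
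\end{proof}

\subsection{Growth conditions}

Let $H\in D(k_X)$. A \emph{subanalytic structure} on $H$ is an object $F$ of
$\Dsa$ together with an isomorphism $\rho^{-1}F\simeq H$. For example, if $X$
is a complex manifold and $k=\CC$, the tempered and the Whitney holomorphic
functions define subanalytic structures $\OO^t_X$ and $\OO^{\mathrm w}_X$ on
$\OO_X$ \cite{KS01}.

\begin{prop}\label{growth}
The functor $k_S\star\cdot$ is an equivalence from the category of subanalytic
structures on $H$ to the category of the morphisms $A\to k_S\star R\rho_*H$,
$A\in\K$. Hence the subanalytic structures on $H$ are the global sections of a
stack on $S$.
\end{prop}
\begin{proof}
By adjunction, a subanalytic structure is a morphism $F\to R\rho_*H$ which
becomes an isomorphism after applying $\rho^{-1}$. Given $A\to k_S\star
R\rho_*H$, set
$$F_A=A\times_{k_S\star R\rho_*H}R\rho_*H.$$
By Proposition \ref{star}, we have $\rho^{-1}F_A\simeq H$, and $F_A\to A$ is an
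isomorphism at every point of $S$. So $k_S\star F_A\simeq A$. If $A=k_S\star F$
comes from a subanalytic structure, then $F\to F_A$ is an isomorphism by Lemma
\ref{conservative}. This proves the first assertion. The second one follows
from Theorem \ref{descent}.
\end{proof}

\begin{es}
Let $X$ be a complex manifold, $k=\CC$, and let $Z\subset S$ be closed. The
cone $Q$ of $\OO^t_X\to R\rho_*\OO_X$ belongs to $\K$. Let $\OO^{t,Z}_X$ be the
fiber of the composition $R\rho_*\OO_X\to Q\to k_Z\star Q$. It is a bounded
subanalytic structure on $\OO_X$, and we have morphisms
$$\OO^t_X\to\OO^{t,Z}_X\to R\rho_*\OO_X.$$
The first one is an isomorphism at the points of $Z$, and the second one at
the points of $S\setminus Z$. So $\OO^{t,Z}_X$ is tempered in the codirections
of $Z$ and has no growth condition in the other ones.
\end{es}

\subsection{Microlocal categories of classical sheaves}

Let $Z\subset S$ be closed, and let $\C_Z\subset\C$ consist of the objects $G$
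with $\ms(G)\cap Z=\emptyset$. The quotient $\C/\C_Z$ is the constructible
version of the localized category of \cite{KS90}. The statement below involves
only classical sheaves. For related triangles, obtained with contact flows in
the Legendrian case, see \cite{KL}.

\begin{teo}\label{defect}
For each $F\in\C$ there is $H_F\in D(k_X)$, with $\MS(H_F)\subset\widehat Z$,
and a triangle, functorial in $G,F\in\C$,
$$\dt{\RG(X;D'G\otimes H_F)}{\Rh_{\C/\C_Z}(G,F)}{\RG(Z;\muh(G,F))}.$$
\end{teo}
\begin{proof}
By Proposition \ref{ind} and the localization theorem of \cite{Ne92}, there is
a functorial triangle $\dt{N}{F}{F'}$ in $\Dsa$ such that $N$ is a filtrant
inductive limit of objects of $\C_Z$ and
$$\Rh(G,F')\simeq\Rh_{\C/\C_Z}(G,F),\qquad G\in\C.$$
Set $H_F=\rho^{-1}F'$. The test objects for $T^*X\setminus\widehat Z$ belong to
$\C_Z$, so $\MS(F')\subset\widehat Z$. By Theorem \ref{SS} we have
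$\MS(H_F)\subset\widehat Z$ and $\ms(F')\subset Z$.

The microlocal stalks of $N$ vanish on $Z$. So $F\to F'$ is an isomorphism at
the points of $Z$, and
$$\muh(G,F')\simeq\muh(G,F)_Z.$$
The required triangle is \eqref{sato2} for $F'$.
\end{proof}

\begin{cor}
Suppose that $\widehat Z$ contains the micro-support of no nonzero object of
$D(k_X)$. Then for all $G,F\in\C$
$$\Rh_{\C/\C_Z}(G,F)\simeq\RG(Z;\muh(G,F)).$$
\end{cor}

\begin{oss}
The hypothesis holds for every proper closed subset of a sphere
$\tau^{-1}(x)$, since a nonzero complex supported at $x$ has micro-support
$T^*_xX$. When $Z$ is a point we find the constructible form of Theorem 6.1.2
of \cite{KS90}. The case of a $\CC^\times$-orbit in a complex cotangent bundle
is studied in \cite{Wa04}.
\end{oss}

\addcontentsline{toc}{section}{\textbf{References}}

\end{document}
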